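\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\Dold}{\mathcal D_{\mathrm{old}}}
\newcommand{\cost}{\mathit{cost}}
\newcommand{\OPT}{\mathit{OPT}}

\title{A Simple Approximation Algorithm for Clustering with\\ Minimum Sum of Radii, Diameters, and Squared Radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Friggstad and Jamshidian gave polynomial-time algorithms that partition a metric space into at most $k$ clusters while approximating the minimum sum of radii within $3.389$, the minimum sum of diameters within $6.546$, and the minimum sum of squared radii within $11.078$. We give one short, self-contained argument that proves all three results, with ratios $3+\epsilon$, $6+\epsilon$ and $9+\epsilon$. The first ratio matches the best one known, due to Buchem, Ettmayr, Rosado and Wiese, and the last appears to be new. Our algorithm raises dual variables one at a time and maintains a greedy family of disjoint balls. An update can change this family only near one point. So when its size first drops to the allowed number, a single ball of negligible cost covers everything that changed.
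\end{abstract}

\section{Introduction}

Clustering problems ask us to divide a set of points into a few groups of nearby points. The \textsc{$k$-Center} objective charges only for the widest group, so it may cut a natural cluster apart just to make the widths even. This is known as the dissection effect \cite{HJ}. Charging for the width of every group leads to the following problem.

\begin{definition}
An instance of \textsc{Minimum Sum of Radii} (MSR) is a metric space $(X,d)$ on $n$ points and an integer $k\ge 1$. A solution is a cover of $X$ by at most $k$ balls centered at points of $X$. Its cost is the sum of their radii.
\end{definition}

Two other objectives are defined on the same input.

\begin{definition}
In \textsc{Minimum Sum of Diameters} (MSD), a solution is a partition of $X$ into at most $k$ clusters, and its cost is the sum of their diameters. In \textsc{Minimum Sum of Squared Radii} (MSSR), the solutions are those of MSR, but a ball of radius $r$ costs $r^2$.
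\end{definition}

The usual approach to MSR replaces the limit on the number of balls by a price $\lambda$ per ball. Charikar and Panigrahy \cite{CP} showed that the priced problem is easy to approximate within $3$: pick disjoint balls whose dual constraints are tight, largest first, and triple them. The difficulty is that the number of balls picked may jump past $k$ as $\lambda$ varies. They combine the two solutions on either side of the jump, called a bi-point solution, and obtain the ratio $3.504$. Friggstad and Jamshidian \cite{FJ} reach $3.389$ by a finer case analysis of this combination.

\subsection{Our Contribution}

We give a simpler proof of the main theorem of \cite{FJ}, in the following stronger form.

\begin{theorem}\label{thm:msr}
For every constant $\epsilon>0$, MSR has a polynomial-time $3(1+\epsilon)$-approximation.
\end{theorem}

The other two theorems of \cite{FJ} need no further ideas.

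\begin{theorem}\label{thm:msd}
For every constant $\epsilon>0$, MSD has a polynomial-time $6(1+\epsilon)$-approximation.
\end{theorem}

\begin{theorem}\label{thm:mssr}
For every constant $\epsilon>0$, MSSR has a polynomial-time $9(1+\epsilon)^2$-approximation.
\end{theorem}

With $\epsilon=1/12$ the three ratios are $3.25$, $6.5$ and $10.5625$, against $3.389$, $6.546$ and $11.078$ in \cite{FJ}.

The idea is to make the jump happen in one place. Every point holds one nearly tight ball, and we replace these balls one at a time while $\lambda$ slowly grows. With suitable rounding and tie-breaking, a replacement changes the greedy selection only nearby (Lemma~\ref{lem:local}). The last selection with too many balls is cheap, and the next one has few enough. They agree outside one small region, which we cover by a single ball.

The closest earlier work is the $(3+\epsilon)$-approximation of Buchem, Ettmayr, Rosado and Wiese \cite{BERW}, which already has the ratio of Theorem~\ref{thm:msr}. They also avoid bi-point rounding. They raise $\lambda$ together with the dual variables of a maximal independent set of points, and they output one ball for each connected component of almost tight balls. Their analysis rests on a structural lemma: each component fits in a ball whose radius is at most three times the total radius of some disjoint subfamily of it. The proof of that lemma studies shortest paths from a center of an auxiliary weighted graph. We need neither the components nor this lemma, and our dual update raises just one variable. Since we never merge long chains of balls, our proof also works for squared radii. Unlike \cite{FJ}, we use no LP solver, no search for break points and no case analysis of centers.

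Several ingredients are borrowed. Guessing the largest balls, the dual constraints, and greedy selection followed by tripling come from \cite{CP}. Raising $\lambda$ monotonically, accepting almost tight balls, and paying additively for one exceptional ball appear in \cite{BERW}. Walking through a sequence of close dual solutions until the number of centers crosses $k$ is the strategy of Ahmadian, Norouzi-Fard, Svensson and Ward \cite{ANSW} for \textsc{$k$-Means}. Rounding radii geometrically to bound the length of a chain of balls is a familiar device; see, for example, \cite{KLS}. What we add is the one-point update and the observation that its effect is local. The proofs below use no outside results.

\subsection{Other Related Work}

Gibson et al.\ \cite{GKKPV} proved that MSR is {\bf NP}-hard and gave a quasi-polynomial-time approximation scheme. Doddi et al.\ \cite{DMRTW} showed that approximating MSD within a constant below $2$ is {\bf NP}-hard. Grandoni, Gupta and Yadav \cite{GGY} gave approximation schemes for both problems that are fixed-parameter tractable in $k$. For sums of powers of radii, Bandyapadhyay and Varadarajan \cite{BV} gave a quasi-polynomial-time scheme that uses $(1+\epsilon)k$ balls.

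Variants with outliers and lower bounds are treated in \cite{AS,BERW}, and we do not address them. Eube and R\"oglin \cite{ER} extend the method of \cite{BERW} to connected clustering. They also obtain the ratio $4+\epsilon$ for MSD, which is better than Theorem~\ref{thm:msd}.

\section{Minimum Sum of Radii}\label{sec:msr}

A \emph{ball} is a set $B=B(i,r)=\{j\in X: d(i,j)\le r\}$, together with its center $i\in X$ and its radius $r(B)=r$. We write $3B$ for $B(i,3r)$. Two balls \emph{meet} if they share a point. In this section $\cost(B)=r(B)$, the cost of a family is the sum of the costs of its balls, and $\OPT$ is the optimum value.

Decreasing $\epsilon$ if necessary, assume that $1/\epsilon$ is an integer, and put
\[
L=7+4/\epsilon .
\]

\subsection{Step 1: Guessing the Largest Balls and Rounding the Rest}\label{sec:guess}

Fix an optimal solution in which every radius is a distance $d(i,j)$. Pad it with balls of radius $0$ so that it has exactly $k$ balls. If $k\le L$, we find it by enumeration. Otherwise we guess its $L$ largest balls by trying all $n^{O(L)}$ possibilities, and we keep the cheapest solution found.

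Let $\cB'$ be the guess and $R$ its smallest radius. Let $X'$ be the set of points it leaves uncovered, and let $k'=k-L$. If $|X'|\le k'$, we cover $X'$ at no cost, which is optimal when the guess is correct. So assume $|X'|>k'$. A correct guess then has $R>0$, and we discard guesses with $R=0$.

For all $i,j\in X$ with $d(i,j)\le R$, take the ball $B(i,d(i,j))$ and round its radius up to the nearest number in
\[
\{0\}\cup\{R(1+\epsilon)^{-t}: t=0,1,2,\dots\}.
\]
We call the resulting balls \emph{candidates}. There are at most $n^2$ of them, and they include every $B(j,0)$. Let $\OPT'$ be the least cost of covering $X'$ by at most $k'$ candidates. If the guess is correct, the other $k'$ optimal balls round up to such a cover, so
\begin{equation}\label{eq:guess}
\cost(\cB')\ge LR,\qquad
\OPT'\le(1+\epsilon)\bigl(\OPT-\cost(\cB')\bigr),\qquad
\OPT'\le k'R .
\end{equation}

\subsection{Step 2: Raising the Dual One Point at a Time}\label{sec:ascent}

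We maintain a price $\lambda\ge0$ and weights $y_j\ge0$ for $j\in X'$. Writing $y(S)=\sum_{j\in S\cap X'}y_j$, we always have
\begin{equation}\label{eq:dual}
y(B)\le \cost(B)+\lambda\qquad\text{for every candidate }B .
\end{equation}
A candidate is \emph{tight} if equality holds. Each $j\in X'$ also holds a candidate $W_j\ni j$, called its \emph{witness}, and we maintain a subfamily $\cD$ of the witnesses. At the start $\lambda=0$, $y=0$, $W_j=B(j,0)$, and $\cD$ consists of all $|X'|>k'$ witnesses.

Let $\delta=R/n$. The algorithm makes at most $n^2+1$ passes. A pass increases $\lambda$ by $\delta$ and then performs the following \emph{update} at each $j\in X'$ in turn.
\begin{enumerate}
\item Raise $y_j$, possibly by zero, until some candidate containing $j$ is tight. Make that candidate the new $W_j$.
\item Rename $\cD$ as $\Dold$ and build a new $\cD$ greedily. Scan the witnesses by non-increasing radius, \emph{breaking ties in favor of members of $\Dold$}, and keep each one that meets no ball kept so far.
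\end{enumerate}
We stop after the first update that gives $|\cD|\le k'$. If this never happens, we discard the guess.

These operations preserve \eqref{eq:dual}. At the start and after each update, we also have:
\begin{itemize}
\item[$(*)$] The balls of $\cD$ are pairwise disjoint, and every witness $W$ meets some $B\in\cD$ with $r(B)\ge r(W)$.
\end{itemize}
Here $W\subseteq 3B$ by the triangle inequality, so the tripled balls of $\cD$ cover $X'$.

\begin{lemma}\label{lem:cheap}
If the guess is correct, then the algorithm stops with $|\cD|\le k'$, and at that moment $\cost(\Dold)\le \OPT'+R$.
\end{lemma}

\begin{proof}
Consider the state at the start or after any update, and suppose $|\cD|>k'$. Every witness was tight when it was chosen. Since then $y$ has not decreased and $\lambda$ has grown by at most $\delta$. So $y(B)\ge \cost(B)+\lambda-\delta$ for each $B\in\cD$. These balls are disjoint, hence
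\[
\cost(\cD)+|\cD|\,(\lambda-\delta)\ \le\ y(X')\ \le\ \OPT'+k'\lambda ,
\]
where the second inequality comes from summing \eqref{eq:dual} over a cover of cost $\OPT'$. As $k'+1\le|\cD|\le n$, we get
\[
\cost(\cD)+\lambda\le \OPT'+R .
\]
By \eqref{eq:guess}, this forces $\lambda\le(k'+1)R\le n^2\delta$, so the algorithm stops by pass $n^2+1$. The same inequality, applied to the state preceding the last update, bounds $\cost(\Dold)$.
\end{proof}

\subsection{Step 3: Covering the Change with a Single Ball}\label{sec:local}

When the algorithm stops, $\Dold$ is cheap and $\cD$ has few enough balls. We now show that they agree far from the point just updated.

\begin{lemma}\label{lem:local}
After an update at $j$, the center of every ball in $\cD\setminus\Dold$ is within distance $(L-3)R$ of $j$.
\end{lemma}

\begin{proof}
Call a ball \emph{new} if it is in $\cD\setminus\Dold$, and \emph{lost} if it is in $\Dold\setminus\cD$. The update replaced one ball containing $j$ by another. So a ball that avoids $j$ is a witness before the update if and only if it is a witness after it. This has two consequences.
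\begin{enumerate}
\item[(a)] \emph{A new ball $A$ that avoids $j$ meets a lost ball $A'$ with $r(A')\ge r(A)$.} Indeed, $A$ was already a witness, so by $(*)$ it meets some $A'\in\Dold$ with $r(A')\ge r(A)$. The balls of $\cD$ are disjoint, so $A'\notin\cD$.
\item[(b)] \emph{A lost ball $A$ that avoids $j$ meets a new ball $A'$ with $r(A')>r(A)$.} Indeed, $A$ is still a witness, so it was rejected because it meets some $A'\in\cD$ scanned earlier. The balls of $\Dold$ are disjoint, so $A'\notin\Dold$. Ties favor $\Dold$, so $r(A')>r(A)$.
\end{enumerate}
Start from any new ball, and apply (a) and (b) alternately for as long as the current ball avoids $j$. This gives a chain in which consecutive balls meet. The radii never decrease, and they strictly increase at every second step, so no radius occurs more than twice. There are finitely many candidates, so the chain ends, and its last ball contains $j$. The distance from the first center to $j$ is at most the sum of the diameters along the chain, which is at most
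\[
4\sum_{t\ge0}R(1+\epsilon)^{-t}=4(1+1/\epsilon)R=(L-3)R. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:msr}]
Suppose the algorithm stops after an update at $j$. Put $Z=B(j,LR)$ and output
\[
\cB'\ \cup\ \{Z\}\ \cup\ \{3B : B\in\cD,\ 3B\not\subseteq Z\}.
\]
This family covers $X$, because the tripled balls of $\cD$ cover $X'$. One of those tripled balls contains $j$. Its diameter is at most $6R$, so it lies in $Z$ and is omitted. The output therefore has at most $L+1+(k'-1)=k$ balls, whether or not the guess is correct.

By Lemma~\ref{lem:local}, every $B\in\cD\setminus\Dold$ has $3B\subseteq Z$. So we only pay for tripling balls of $\Dold$. For the correct guess, Lemma~\ref{lem:cheap} and \eqref{eq:guess} bound the cost of the output by
\begin{align*}
\cost(\cB')+LR+3(\OPT'+R)
&\le 3(1+\epsilon)\,\OPT-2\,\cost(\cB')+(L+3)R\\
&\le 3(1+\epsilon)\,\OPT .
\end{align*}

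There are $n^{O(L)}$ guesses and $O(n^3)$ updates per guess, and each update inspects at most $n^2$ candidates. Every $y_j$ lies in $[0,\lambda]$ and is an integer combination of $\delta$ and the candidate costs, so all numbers have polynomial bit length.
\end{proof}

Algorithm~\ref{alg:msr} collects the steps for one guess.

\begin{algorithm}[ht]
\caption{Completing a guess $\cB'$ with $|X'|>k'$ and $R>0$}\label{alg:msr}
\begin{algorithmic}
\STATE $y\gets0$; \ $W_j\gets B(j,0)$ for all $j\in X'$; \ $\cD\gets\{W_j:j\in X'\}$
\FOR{$\lambda=\delta,2\delta,\dots,(n^2+1)\delta$}
\FOR{each $j\in X'$}
\STATE raise $y_j$ until a candidate containing $j$ is tight, and let $W_j$ be that candidate
\STATE $\cD\gets$ greedy disjoint family of witnesses, largest first, ties favoring the previous $\cD$
\IF{$|\cD|\le k'$}
\RETURN $\cB'\cup\{Z\}\cup\{3B: B\in\cD,\ 3B\not\subseteq Z\}$, where $Z=B(j,LR)$
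\ENDIF
\ENDFOR
\ENDFOR
\STATE discard the guess
\end{algorithmic}
\end{algorithm}

\section{Minimum Sum of Diameters}

The standard reduction to MSR is enough here.

\begin{proof}[Proof of Theorem~\ref{thm:msd}]
A cluster of diameter $\Delta$ lies in the ball of radius $\Delta$ around any of its points. So the MSR optimum is at most the MSD optimum. Run the algorithm of Theorem~\ref{thm:msr} and assign each point to one ball containing it. Each resulting cluster has diameter at most twice the radius of its ball.
\end{proof}

\section{Minimum Sum of Squared Radii}

\begin{proof}[Proof of Theorem~\ref{thm:mssr}]
Run the algorithm of Section~\ref{sec:msr} with $\cost(B)=r(B)^2$ and $\delta=R^2/n$. Guess the $L^2$ largest balls instead of the $L$ largest, so that $k'=k-L^2$, and enumerate if $k\le L^2$. For the correct guess, \eqref{eq:guess} becomes
\[
\cost(\cB')\ge L^2R^2,\qquad
\OPT'\le(1+\epsilon)^2\bigl(\OPT-\cost(\cB')\bigr),\qquad
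\OPT'\le k'R^2 .
\]
Lemma~\ref{lem:cheap} and its proof hold word for word with $R^2$ in place of $R$. Lemma~\ref{lem:local} and the feasibility of the output do not involve costs, and the running time is still polynomial. Tripling now multiplies costs by $9$, so the output costs at most
\begin{align*}
\cost(\cB')+L^2R^2+9(\OPT'+R^2)
&\le 9(1+\epsilon)^2\,\OPT-8\,\cost(\cB')+(L^2+9)R^2\\
&\le 9(1+\epsilon)^2\,\OPT . \qedhere
\end{align*}
\end{proof}

\begin{thebibliography}{99}

\bibitem{HJ}
P.~Hansen and B.~Jaumard.
Minimum sum of diameters clustering.
\emph{Journal of Classification}, 4:215--226, 1987.

\bibitem{CP}
M.~Charikar and R.~Panigrahy.
Clustering to minimize the sum of cluster diameters.
\emph{Journal of Computer and System Sciences}, 68(2):417--441, 2004.

\bibitem{FJ}
Z.~Friggstad and M.~Jamshidian.
Approximation algorithms for clustering with minimum sum of radii, diameters, and squared radii.
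arXiv:2412.16327, 2024. Preliminary version in \emph{ESA}, 2022.

\bibitem{BERW}
M.~Buchem, K.~Ettmayr, H.~K.~K. Rosado, and A.~Wiese.
A $(3+\epsilon)$-approximation algorithm for the minimum sum of radii problem with outliers and extensions for generalized lower bounds.
In \emph{SODA}, 2024. arXiv:2311.06111.

\bibitem{ANSW}
S.~Ahmadian, A.~Norouzi-Fard, O.~Svensson, and J.~Ward.
Better guarantees for $k$-means and Euclidean $k$-median by primal-dual algorithms.
In \emph{FOCS}, 2017. arXiv:1612.07925.

\bibitem{KLS}
R.~Krishnaswamy, S.~Li, and S.~Sandeep.
Constant approximation for $k$-median and $k$-means with outliers via iterative rounding.
In \emph{STOC}, 2018.

\bibitem{GKKPV}
M.~Gibson, G.~Kanade, E.~Krohn, I.~A. Pirwani, and K.~Varadarajan.
On metric clustering to minimize the sum of radii.
\emph{Algorithmica}, 57(3):484--498, 2010.

\bibitem{DMRTW}
S.~R. Doddi, M.~V. Marathe, S.~S. Ravi, D.~S. Taylor, and P.~Widmayer.
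Approximation algorithms for clustering to minimize the sum of diameters.
\emph{Nordic Journal of Computing}, 7(3):185--203, 2000.

\bibitem{GGY}
F.~Grandoni, A.~Gupta, and J.~Yadav.
FPT approximation schemes for min-sum radii and min-sum diameters clustering.
arXiv:2605.10895, 2026.

\bibitem{BV}
S.~Bandyapadhyay and K.~Varadarajan.
Approximate clustering via metric partitioning.
In \emph{ISAAC}, 2016. arXiv:1507.02222.

\bibitem{AS}
S.~Ahmadian and C.~Swamy.
Approximation algorithms for clustering problems with lower bounds and outliers.
In \emph{ICALP}, 2016.

\bibitem{ER}
J.~Eube and H.~R\"oglin.
New algorithms and hardness results for connected clustering.
arXiv:2511.19085, 2025.

\end{thebibliography}

\end{document}
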